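\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Pr\'ekopa--Leindler proof of concentration on the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klartag's concentration inequality for log-concave
measures on the unit cube whose potential has pure second derivatives at most
$M$. It follows at once from a variant of the Pr\'ekopa--Leindler inequality,
which we prove using one-variable calculus and Fubini's theorem. The argument
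also lowers the concentration constant from $3e^{M/8}$ to
$\sqrt{8}\,e^{M/16}$, and the exponent $1/16$ is optimal.
\end{abstract}

\section{Introduction}

Let $Q \subset \RR^n$ be a cube whose edges are parallel to the coordinate
axes. Klartag \cite{K} showed that a log-concave probability measure on $Q$
has dimension-free Gaussian concentration as soon as the pure second
derivatives of its potential are bounded from above. This note contains an
elementary proof of his theorem.

\medskip
The Euclidean norm is denoted by $|\cdot|$ and its closed unit ball by $B^n$,
so that $A + tB^n$ is the $t$-neighborhood of a set $A \subseteq \RR^n$.

\begin{theorem} \label{thm_main}
Suppose that $Q$ has sidelength $\ell > 0$, and let $M \geq 0$. Let
$\psi: Q \to \RR$ be a convex function with
\begin{equation} \label{eq_M}
\partial^{ii} \psi \leq M \quad \text{in } Q \qquad \qquad (i = 1,\ldots,n),
\end{equation}
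such that $e^{-\psi}$ is the density of a probability measure $\mu$ on $Q$.
Then every measurable $A \subseteq \RR^n$ with $\mu(A) \geq 1/2$ satisfies
\begin{equation} \label{eq_conc}
\mu(A + tB^n) \geq 1 - \exp(-t^2/\alpha^2) \qquad \qquad (t > 0),
\end{equation}
where $\alpha = \sqrt{8}\, \ell\, e^{M\ell^2/16}$.
\end{theorem}

This contains \cite[Theorem 1.1]{K}, which is the same statement with the
larger value $\alpha = 3 \ell e^{M \ell^2/8}$. We show in Remark
\ref{rem_sharp} that $1/16$ cannot be replaced by a smaller number.

\medskip
As in \cite{K}, assumption (\ref{eq_M}) enters only through an approximate
convexity of the density along coordinate lines. For $R \geq 1$, call a
function $h: Q \to [0,\infty)$ {\it $R$-admissible} if
\begin{equation} \label{eq_adm}
h(z) \leq R\, [\, h(x) + h(y)\, ]
\end{equation}
whenever $x, y \in Q$ differ in exactly one coordinate and $z$ lies on the
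segment between them. Since (\ref{eq_adm}) is linear in $h$, it is preserved
by sums, positive multiples and integrals.

\begin{theorem} \label{thm_R}
Suppose that $Q$ has sidelength one, and let $R \geq 1$. Let $\mu$ be a
probability measure on $Q$ whose density $\rho$ is log-concave and
$R$-admissible. If $t > 0$ and $A, E \subseteq \RR^n$ are measurable sets with
$|x-y| \geq t$ for all $x \in A$ and $y \in E$, then
\begin{equation} \label{eq_two}
\mu(A)\, \mu(E) \leq e^{-t^2/(4R)}.
\end{equation}
In particular, when $\mu(A) \geq 1/2$, inequality (\ref{eq_conc}) holds with
$\alpha = \sqrt{8R}$.
\end{theorem}

This contains \cite[Theorem 1.2]{K}, where $\alpha = 3R$ and where the
hypothesis, $\rho(\lambda x + (1-\lambda) y) \leq
R[\lambda \rho(x) + (1-\lambda) \rho(y)]$ along coordinate lines, implies
(\ref{eq_adm}).

\medskip
The earlier proofs that we know of are the two in \cite{K}. The first builds
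the Knothe map by induction, keeping track of a translation-invariant
substitute for relative entropy. The second, which is sketched in the manner of
Cordero-Erausquin \cite{CE}, uses the smoothness of the Knothe or Brenier map
up to the boundary. Both regularize the density and integrate by parts, and
both need a Cheeger-type inequality for the cost $\min\{|t|, t^2\}$, obtained
from the co-area formula and Sard's lemma. They arrive at a
transportation-cost inequality, which Marton's argument \cite{marton} then
converts into concentration. Related results are proved with the Knothe map by
Cordero-Erausquin and Gozlan \cite{CG} and by Eldan and Klartag
\cite[Theorem 6.1]{EK}. The latter bounds the transportation distance between
two unconditional log-concave densities on a cube by their deficit in the
Pr\'ekopa--Leindler inequality.

\medskip
Our proof goes as follows. The Pr\'ekopa--Leindler inequality
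\cite{leindler, prekopa} deduces $\int f \int g \leq (\int h)^2$ from the
pointwise bound $f(x) g(y) \leq h(\frac{x+y}{2})^2$. We show that when $h$ is
an $R$-admissible function on the unit cube, it is enough to assume the weaker
bound
\begin{equation} \label{eq_hyp}
f(x)\, g(y) \leq e^{|x-y|^2/(4R)}\, h\Big( \frac{x+y}{2} \Big)^2
\qquad \qquad (x, y \in Q).
\end{equation}
Theorem \ref{thm_R} is the case where $h = \rho$ and $f, g$ are multiples of
$\rho 1_A$ and $\rho 1_E$. This formulation has two advantages. First, it passes from dimension
one to dimension $n$ by Fubini's theorem alone. No entropy, no derivative of
the density and no $n$-dimensional transportation map appear. Second, in
dimension one we may parametrize the monotone coupling of $f$ and $g$ by its
midpoint $z$, writing the coupled points as $z \pm u(z)$. The Jacobians then
produce the factor $1 - u'(z)^2$, which is exactly quadratic in $u'$. Thus the
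Cheeger-type inequality can be replaced by an ordinary Poincar\'e inequality
that follows directly from Cauchy--Schwarz.

\medskip
Several ideas here are borrowed. From \cite{K} we take the use of a condition
that is inherited by marginals, the observation that the displacement vanishes
at the endpoints and therefore obeys a Poincar\'e inequality, and the
computation leading to $R = e^{M/8}$. Deriving concentration from a
Pr\'ekopa--Leindler inequality is the method of Maurey's property $(\tau)$
\cite{maurey}. Sections \ref{sec_1d} and \ref{sec_ind} are modeled on the
classical proof of the Pr\'ekopa--Leindler inequality by quantiles and
induction (see Henstock and Macbeath \cite{HM}, Barthe \cite{barthe}, and also
\cite{maurey}), and parametrizing a monotone graph by $x+y$ goes back to Minty
\cite{minty}. The proofs of Theorems \ref{thm_main} and \ref{thm_R} do not
rely on any result from these works.

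\medskip
Throughout, densities and measurable sets and functions are understood to be
Borel. The boundary of $Q$ is a null set, so we always take $Q$ to be open.

\section{Three functions on an interval} \label{sec_1d}

In this section $Q = (0,1)$, and integrals without limits are taken over this
interval.

\begin{proposition} \label{prop_1d}
Let $R \geq 1$ and let $f, g, h: (0,1) \to [0,\infty)$ be bounded, measurable
functions satisfying (\ref{eq_hyp}). If $h$ is $R$-admissible, then
$$ \int f \cdot \int g \leq \Big( \int h \Big)^2. $$
\end{proposition}

Admissibility is used through the following Poincar\'e inequality.

\begin{lemma} \label{lem_poincare}
Let $h$ be a bounded, measurable, $R$-admissible function on $(0,1)$, and let
$u: [0,1] \to \RR$ be a Lipschitz function with $u(0) = u(1) = 0$. Then
$$ \int u^2 h \leq \frac{3R}{4} \int (u')^2 h. $$
\end{lemma}

\begin{proof}
Fix $z \in (0,1)$, and let $a$ and $b$ be the infima of $h$ over $(0,z)$ and
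over $(z,1)$. By (\ref{eq_adm}) we have $h(z) \leq R(a+b)$. Since
$u(z) = \int_0^z u' = -\int_z^1 u'$, the Cauchy--Schwarz inequality gives
$$ a\, u(z)^2 \leq z \int_0^z (u')^2 h
\qquad \text{and} \qquad
b\, u(z)^2 \leq (1-z) \int_z^1 (u')^2 h. $$
Hence $u(z)^2 h(z) \leq R \max\{z, 1-z\} \int (u')^2 h$. Now integrate over
$z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_1d}]
We may assume that $f$ and $g$ are bounded away from zero. Indeed, if
$f, g \leq N$ and $0 < \eps \leq N$, then the triple $f + \eps$, $g + \eps$,
$h + \sqrt{3N\eps}$ also satisfies the hypotheses, and we can let
$\eps \to 0$ in the conclusion. By homogeneity we may further assume that
$\int f = \int g = 1$. We have to show that $\int h \geq 1$.

\medskip
The functions $F(x) = \int_0^x f$ and $G(y) = \int_0^y g$ are increasing,
bi-Lipschitz maps of $[0,1]$ onto itself, and hence so is
$(F^{-1} + G^{-1})/2$. Let $S$ be the inverse of this last map. The points
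$F^{-1}(S(z))$ and $G^{-1}(S(z))$ of $[0,1]$ have midpoint $z$, so we may
write them as $z + u(z)$ and $z - u(z)$. Then $u$ is Lipschitz,
$u(0) = u(1) = 0$, $|u| \leq 1/2$, and
$$ S(z) = F(z + u(z)) = G(z - u(z)). $$
The maps $z \mapsto z \pm u(z)$ are bi-Lipschitz, so the chain rule applies
almost everywhere:
$$ S' = f(z+u)\,(1 + u') = g(z-u)\,(1 - u'). $$
In particular $|u'| \leq 1$. Multiplying the two expressions for $S'$ and
using (\ref{eq_hyp}), we get
$$ (S')^2 = f(z+u)\, g(z-u)\, \big(1 - (u')^2\big)
\leq h^2\, e^{u^2/R}\, \big(1 - (u')^2\big), $$
where $h = h(z)$. For $0 \leq s \leq 1/4$ we have
$e^s \leq 1/(1-s) \leq 1 + 4s/3$, and this applies to $s = u^2/R$. Therefore,
by the inequality $\sqrt{pq} \leq (p+q)/2$,
$$ S' \leq \frac{h}{2} \Big[ e^{u^2/R} + 1 - (u')^2 \Big]
\leq h + \frac{h}{2} \Big[ \frac{4}{3R}\, u^2 - (u')^2 \Big]. $$
The last term has a non-positive integral by Lemma \ref{lem_poincare}. Thus
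$1 = \int S' \leq \int h$.
\end{proof}

\section{From the interval to the cube} \label{sec_ind}

The statement of Proposition \ref{prop_1d} holds in every dimension with the
same constant.

\begin{theorem} \label{thm_PL}
Let $R \geq 1$ and $Q = (0,1)^n$. Let $f, g, h: Q \to [0,\infty)$ be bounded,
measurable functions satisfying (\ref{eq_hyp}). If $h$ is $R$-admissible, then
$$ \int_Q f \cdot \int_Q g \leq \Big( \int_Q h \Big)^2. $$
\end{theorem}

\begin{proof}
We argue by induction on $n$, starting from Proposition \ref{prop_1d}. Let
$n \geq 2$. For $x \in (0,1)^{n-1}$ put $\bar f(x) = \int_0^1 f(x,r)\, dr$,
and define $\bar g$ and $\bar h$ in the same way. Given
$x, y \in (0,1)^{n-1}$, the three functions
$$ r \mapsto f(x,r), \qquad r \mapsto g(y,r), \qquad
r \mapsto e^{|x-y|^2/(8R)}\, h\Big( \frac{x+y}{2}, r \Big) $$
satisfy the hypotheses of Proposition \ref{prop_1d}. Consequently,
$$ \bar f(x)\, \bar g(y) \leq
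e^{|x-y|^2/(4R)}\, \bar h \Big( \frac{x+y}{2} \Big)^2. $$
Moreover $\bar h$ is $R$-admissible, as one sees by integrating
(\ref{eq_adm}) over the last coordinate. The induction hypothesis thus applies
to $\bar f, \bar g, \bar h$, and Fubini's theorem completes the proof.
\end{proof}

\section{Log-concave densities}

It remains to choose $f$, $g$ and $h$. This is the only step in which
log-concavity plays a role.

\begin{proof}[Proof of Theorem \ref{thm_R}]
Translate so that $Q = (0,1)^n$. The density $\rho$ is bounded, because the
convex function $-\log \rho$ has an affine minorant. Since
$\rho(x) \rho(y) \leq \rho(\frac{x+y}{2})^2$, the functions
$$ f = \rho\, 1_A, \qquad g = e^{t^2/(4R)} \rho\, 1_E, \qquad h = \rho $$
satisfy (\ref{eq_hyp}), and Theorem \ref{thm_PL} gives (\ref{eq_two}).

Now let $\mu(A) \geq 1/2$, and let $E$ be the set of points at distance at
least $t$ from $A$. Then $\mu(E) \leq 1/2 \leq \mu(A)$, so
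$\mu(E)^2 \leq e^{-t^2/(4R)}$ by (\ref{eq_two}). The complement of $E$ is
contained in $A + tB^n$, which proves (\ref{eq_conc}) with $\alpha^2 = 8R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Dilating by $1/\ell$ turns $(\ell, M, t)$ into $(1, M\ell^2, t/\ell)$, so we
may take $\ell = 1$. By (\ref{eq_M}), the function $\psi(x) - M|x|^2/2$ is
concave on every coordinate line. Hence, if $x, y \in Q$ lie on such a line
and $z = \lambda x + (1-\lambda) y$ with $0 \leq \lambda \leq 1$, then
$$ \psi(z) \geq \lambda \psi(x) + (1-\lambda) \psi(y)
- \frac{M}{2} \lambda (1-\lambda) |x-y|^2
\geq \min\{ \psi(x), \psi(y) \} - \frac{M}{8}. $$
So $e^{-\psi}$ is $R$-admissible with $R = e^{M/8}$, and Theorem \ref{thm_R}
applies.
\end{proof}

The proof is now complete, and we end with two supplements. The first is that
the transportation-cost inequality of \cite{K} also follows from Theorem
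\ref{thm_PL}, by a standard duality (see Gozlan and L\'eonard
\cite[Proposition 8.2]{GL}). Let $W_2^2(\nu_1, \nu_2)$ be the infimum of
$\int |x-y|^2 d\gamma$ over all couplings $\gamma$ of $\nu_1$ and $\nu_2$, and
let $D(\nu \,\|\, \mu) = \int \log (d\nu/d\mu)\, d\nu$.

\begin{corollary} \label{cor_T2}
Let $\mu$ and $R$ be as in Theorem \ref{thm_R}. For all probability measures
$\nu_1, \nu_2$ that are absolutely continuous with respect to $\mu$,
$$ W_2^2(\nu_1, \nu_2) \leq
4R\, \big[ D(\nu_1 \,\|\, \mu) + D(\nu_2 \,\|\, \mu) \big]. $$
\end{corollary}

\begin{proof}
By Kantorovich duality \cite[Theorem 1.3]{villani}, $W_2^2(\nu_1,\nu_2)/(4R)$
is the supremum of $\int \varphi_1\, d\nu_1 + \int \varphi_2\, d\nu_2$ over
all bounded, continuous functions with
$\varphi_1(x) + \varphi_2(y) \leq |x-y|^2/(4R)$ for $x, y \in Q$. For such a
pair, Theorem \ref{thm_PL} applied to $e^{\varphi_1} \rho$,
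$e^{\varphi_2} \rho$ and $\rho$ gives
$\int e^{\varphi_1} d\mu \int e^{\varphi_2} d\mu \leq 1$. It remains to add
the two inequalities
$\int \varphi_i\, d\nu_i \leq D(\nu_i \,\|\, \mu) + \log \int e^{\varphi_i} d\mu$,
which follow from Jensen's inequality.
\end{proof}

The case $\nu_1 = \mu$ is \cite[Theorem 4.2]{K}, with $4R$ in place of
$40R^2/9$. That theorem is the input from which \cite{K} obtains logarithmic
Sobolev and Poincar\'e inequalities, through the work of Otto and Villani
\cite{OV}. Our second supplement concerns the dependence on $M$.

\begin{remark} \label{rem_sharp}
Let $M \geq 16$. Suppose that $\alpha$ is such that (\ref{eq_conc}) holds in
all dimensions, for all $\mu$ and $A$ as in Theorem \ref{thm_main} with
$\ell = 1$. We claim that
\begin{equation} \label{eq_lower}
\alpha^2 \geq \frac{e^{M/8}}{15 M^2 \log (4M)}.
\end{equation}
Thus the value $\alpha^2 = 8e^{M/8}$ is optimal up to a polynomial factor in
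$M$. The example is a variant of the one in \cite[Remark 4.4]{K}.

\medskip
Take $n = \lfloor e^{M/8 - 2} \rfloor$, $Q = (-1/2,1/2)^n$ and
$v = (1,\ldots,1)$. Let $\Gamma$ be a standard Gaussian vector in $\RR^n$, and
define a measure $\nu$ on $\RR^n$ by
$$ \nu(E) = \int_{\RR} \PP \big( s v + \Gamma/\sqrt{M} \in E \big)\, ds. $$
Its density is proportional to $\exp(-M|Px|^2/2)$, where $P$ is the orthogonal
projection onto $v^{\perp}$. Hence its normalized restriction $\mu$ to $Q$
satisfies the hypotheses of Theorem \ref{thm_main}. Since
$\nu(Q) \leq \nu\{ |x_1| < 1/2 \} = 1$, we have $\mu \geq \nu$ on $Q$. By
symmetry, the set $A = \{ x \in Q \,;\, \sum_i x_i \leq 0 \}$ has
$\mu(A) = 1/2$.

\medskip
Put $r = \sqrt{M}\,(1/2 - 2/M)$. Then $r^2/2 \geq M/8 - 1$, so
$\PP(\max_i |\Gamma_i| \geq r) \leq n e^{-r^2/2} < 1/2$. By symmetry again,
the event that $\max_i |\Gamma_i| < r$ and $\sum_i \Gamma_i > 0$ has
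probability at least $1/4$. On this event, for every $s \in [1/M, 2/M]$, the
point $sv + \Gamma/\sqrt{M}$ lies in $Q$ and its coordinates sum to more than
$n/M$. Its distance from $A$ therefore exceeds $t = \sqrt{n}/M$. It follows
that
$$ \frac{1}{4M} \leq 1 - \mu(A + tB^n)
\leq \exp \Big( -\frac{n}{M^2 \alpha^2} \Big). $$
As $n \geq e^{M/8}/(2e^2) \geq e^{M/8}/15$, this proves (\ref{eq_lower}).
\end{remark}

\begin{thebibliography}{99}

\bibitem{barthe} Barthe, F., {\it In\'egalit\'es de Brascamp-Lieb et
convexit\'e.} C. R. Acad. Sci. Paris S\'er. I Math., Vol. 324, (1997),
885--888.

\bibitem{CE} Cordero-Erausquin, D., {\it Some applications of mass transport
to Gaussian-type inequalities.} Arch. Ration. Mech. Anal., Vol. 161, (2002),
257--269.

\bibitem{CG} Cordero-Erausquin, D., Gozlan, N., {\it Transport proofs of
weighted Poincar\'e inequalities for log-concave distributions.} Bernoulli,
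Vol. 23, (2017), 134--158. arXiv:1407.3217.

\bibitem{EK} Eldan, R., Klartag, B., {\it Dimensionality and the stability of
the Brunn-Minkowski inequality.} Ann. Sc. Norm. Super. Pisa Cl. Sci. (5),
Vol. 13, (2014), 975--1007. arXiv:1110.6584.

\bibitem{GL} Gozlan, N., L\'eonard, C., {\it Transport inequalities. A
survey.} Markov Process. Related Fields, Vol. 16, (2010), 635--736.

\bibitem{HM} Henstock, R., Macbeath, A. M., {\it On the measure of sum-sets.
I. The theorems of Brunn, Minkowski, and Lusternik.} Proc. London Math. Soc.
(3), Vol. 3, (1953), 182--194.

\bibitem{K} Klartag, B., {\it Concentration of measures supported on the
cube.} Israel J. Math., Vol. 203, (2014), 59--80. Statement numbers refer to
arXiv:1208.1125.

\bibitem{leindler} Leindler, L., {\it On a certain converse of H\"older's
inequality. II.} Acta Sci. Math. (Szeged), Vol. 33, (1972), 217--223.

\bibitem{marton} Marton, K., {\it A measure concentration inequality for
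contracting Markov chains.} Geom. Funct. Anal., Vol. 6, (1996), 556--571.

\bibitem{maurey} Maurey, B., {\it Some deviation inequalities.} Geom. Funct.
Anal., Vol. 1, (1991), 188--197.

\bibitem{minty} Minty, G. J., {\it Monotone (nonlinear) operators in Hilbert
space.} Duke Math. J., Vol. 29, (1962), 341--346.

\bibitem{OV} Otto, F., Villani, C., {\it Generalization of an inequality by
Talagrand and links with the logarithmic Sobolev inequality.} J. Funct. Anal.,
Vol. 173, (2000), 361--400.

\bibitem{prekopa} Pr\'ekopa, A., {\it On logarithmic concave measures and
functions.} Acta Sci. Math. (Szeged), Vol. 34, (1973), 335--343.

\bibitem{villani} Villani, C., {\it Topics in optimal transportation.}
Graduate Studies in Mathematics, 58. Amer. Math. Soc., Providence, RI, 2003.

\end{thebibliography}

\end{document}
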